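\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}

\title{On the Accuracy of Graph Distances in Latent Position Models:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arias-Castro, Channarond, Pelletier and Verzelen bounded the error made when the latent
distances of a geometric graph with a compactly supported link function are estimated by
graph distances. We give a short proof of their theorem, in which the main step is a single
sequence of coin tosses. A variant of the argument weakens their density condition to one
that is optimal up to a constant factor.
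\end{abstract}

\section{Introduction}

Consider $n \ge 3$ fixed points $x_1, \dots, x_n \in \mathbb{R}^v$, with pairwise distances
$d_{ij} := \|x_i - x_j\|$, and a link function $\phi : [0,\infty) \to [0,1]$. They define an
undirected random graph on $[n] := \{1, \dots, n\}$ whose adjacency matrix $W$ has independent
entries above the diagonal, with
\begin{equation}\label{model}
\P(W_{ij} = 1) = \phi(d_{ij}).
\end{equation}
The problem is to estimate the distances $d_{ij}$, up to scale, from $W$ alone. We consider
link functions such that, for some $r > 0$, $C_0 > 0$ and $\alpha \ge 0$,
\begin{equation}\label{link}
\phi(d) \ge C_0 (1 - d/r)^\alpha \quad \text{for } 0 \le d < r,
\qquad
\phi(d) = 0 \quad \text{for } d > r.
\end{equation}
For these, Arias-Castro, Channarond, Pelletier and Verzelen \cite[Th 3]{ACPV} showed that
graph distances are accurate when the points are dense enough in their convex hull. This is
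the main theorem of their paper, and the subject of this note.

\subsection{Related work}

The model \eqref{model} is a latent space model in the sense of Hoff, Raftery and Handcock
\cite{HRH}. When $\phi$ is an indicator function, short paths are obtained by subdividing a
segment and moving each subdivision point to a nearby sample point, as in Bernstein et al.\
\cite{BSLT}. For uniformly distributed points, D\'iaz et al.\ \cite{DMPP} obtain finer bounds.
They build a greedy path inside a thin strip and compare the shortfalls of its steps with
independent exponential variables. Dani et al.\ \cite{DDHM} sharpen this with another greedy
construction, and also discuss randomly deleted edges. Parthasarathy et al.\ \cite{PSTW} prove
that graph distances give a 2-approximation under random deletions.

The proof in \cite{ACPV}, which handles deterministic points and every link function
satisfying \eqref{link}, is also greedy. It follows the longest available edge along a segment
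and studies the resulting random walk up to a stopping time. The theorem is quoted and applied
to node regression by Gjorgjevski et al.\ \cite{GKBD}, but we know of no other proof of it.
The recent work of Huang, Jiradilok and Mossel \cite{HJM24, HJM26} concerns different
estimators and randomly sampled points.

\subsection{Our contribution}

We prove the theorem of \cite{ACPV} by showing that the graph distance is off by at most four
edges for all pairs within a distance of order $r (r/\eps)^{1/(1+\alpha)}$, where $\eps$
measures the density of the points. The triangle inequality does the rest. The path is found by
testing one edge at a time, according to a schedule under which every test involves a new node,
so that only a binomial tail has to be bounded.

From \cite{ACPV} we keep the idea of searching along the segment between two points, longer
edges first, and the use of a common neighbor to join two nearby points. Passing from one scale
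to all larger scales by subadditivity is classical in first-passage percolation \cite{HW}. What
we add is the choice of scale and the schedule of tests, which together make the analysis of
the greedy walk unnecessary.

Section~\ref{sec:simple} explains the idea, and Section~\ref{sec:general} states the theorem
together with a strengthening. Section~\ref{sec:discussion} compares the two proofs and examines
the density condition. The proofs, which rely on no outside result, are in
Section~\ref{sec:proofs}.

\subsection{The graph distance method}

Let $\delta_{ij}$ be the smallest number of edges in a path from $i$ to $j$, with
$\delta_{ii} = 0$, and $\delta_{ij} = \infty$ if there is no such path. The estimate under
study is $\hat d_{ij} := r \delta_{ij}$. Writing $\Omega$ for the convex hull of the points, set
\[
\Lambda := \sup_{x \in \Omega} \min_{i \in [n]} \|x - x_i\|,
\qquad
\rho := \max_{i,j} d_{ij}.
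\]
Thus $\Lambda \le \eps$ means that the closed balls of radius $\eps$ around the points cover
$\Omega$. We often identify a node with its position.

\section{Simple setting}\label{sec:simple}

This section is informal and is not used in the proofs. Take $\phi(d) = p\, \IND{d \le r}$ and
cut the segment from $x_i$ to $x_j$ into equal steps of length $\ell$, slightly below $r$. If
$p = 1$, nodes chosen near the cut points form a path. If $p < 1$, one could reserve about
$(\log n)/p$ candidates for each step, but this puts an unwanted factor $\log n$ in the error.

We instead let all the steps draw on a common budget. At time $t = 1, 2, \dots$, a walker that
has made $s-1$ steps tries to move to a node near the point of the segment at distance
\[
s \ell - 3 t \eps
\]
from $x_i$. Every trial, successful or not, sets the walker back by $3\eps$. It can therefore
make about $r/(10\eps)$ trials before the total setback is comparable to one step. Until then
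the nodes it tries are all different, so the trials are independent tosses of a coin with bias
$p$. The walker thus makes of order $pr/\eps$ steps while losing less than one.

Under \eqref{link}, we use only edges of length at most $(1 - 1/L) r$. This loses one step in
$L$, and such edges are present with probability at least $p = C_0 L^{-\alpha}$. The two losses
balance when $L \asymp pr/\eps$, that is, when $L \asymp (r/\eps)^{1/(1+\alpha)}$.

\section{General setting}\label{sec:general}

The following is Theorem 3 of \cite{ACPV}. (There $\phi$ is also assumed to be non-increasing,
which we do not need.)

\begin{thm}\label{thm:main}
Given $\alpha \ge 0$ and $C_0 > 0$, there exist constants $C_1, C_2, n_0$ for which the
following holds. Let $\phi$ satisfy \eqref{link} and let the points satisfy $\Lambda \le \eps$,
where
\begin{equation}\label{density}
r/\eps \ge C_1 (\log n)^{1+\alpha}.
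\end{equation}
In the degenerate case $\rho \le r/2$, suppose also that $n \ge n_0$. Then, with probability at
least $1 - 1/n$,
\begin{equation}\label{bound}
0 \le \hat d_{ij} - d_{ij} \le C_2 \big[ (\eps/r)^{\frac1{1+\alpha}} d_{ij} + r \big]
\quad \text{for all } i \ne j.
\end{equation}
On the same event, the root mean square of the errors $\hat d_{ij} - d_{ij}$, $i<j$, is at most
$C_2 [ (\eps/r)^{\frac1{1+\alpha}} \rho + r ]$.
\end{thm}

\begin{rem}
The proviso on the degenerate case is not written in the statement in \cite{ACPV}. It is
implicit in the proof given there, which in that case yields a probability of the form
$1 - n^2 e^{-cn}$, and it cannot be dropped. Indeed, take three points within $\eps$ of each
other and $\phi(d) = \frac1{10} \IND{d \le r}$. However small $\eps/r$ is, the first node is
isolated with probability $0.81 > 1/3$.
\end{rem}

Replacing the walker with a group of walkers removes the exponent from the density condition.
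This improves on \cite{ACPV} for every $\alpha > 0$.

\begin{thm}\label{thm:log}
Theorem~\ref{thm:main} remains true, with other constants, when \eqref{density} is replaced by
$r/\eps \ge C_1 \log n$.
\end{thm}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}

After treating nearby pairs and deriving a constant-factor bound, the proof in \cite{ACPV} goes
through the following stages:
\begin{enumerate}\setlength{\itemsep}{0in}
\item bounding the law of the longest available step, by integrating $\phi$ (Claims 2.1 and 2.2
there);
\item comparing the greedy walk with a sum of iid variables, by induction (Claim 2.3);
\item proving a large deviation bound for that sum (Claim 2.4);
\item controlling jointly a stopping time, which may be infinite, and the position of the walk
at that time.
\end{enumerate}
All four are replaced here by Claim 2 below. In that claim the link function enters through one
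number $p$, the number of trials is fixed in advance, and the lengths of the steps need no
analysis because their total shortfall is bounded deterministically. The only bad event is that
too few trials succeed.

\subsection{The density condition}

The condition in Theorem~\ref{thm:log} has the right order. Take $x_i = 2i\eps$ on the real line,
$r = \eps \log n$, and $\phi(d) = \frac12 \IND{d \le r}$, which satisfies \eqref{link} with
$C_0 = 1/2$ for every $\alpha$. Here $\Lambda = \eps$. Each node has at most $\log n$ others
within distance $r$, so it is isolated with probability at least $2^{-\log n} \ge n^{-0.7}$. The
nodes whose labels are multiples of $\lceil \log n \rceil$ are more than $r$ apart, and hence are
isolated independently. There are of order $n/\log n$ of them, so the graph is disconnected, and
\eqref{bound} fails, with probability tending to one.

\section{Proofs}\label{sec:proofs}

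By rescaling we take $r = 1$, so that $\hat d_{ij} = \delta_{ij}$. Almost surely no edge is
longer than $1$, which gives $\delta_{ij} \ge d_{ij}$. The bound on the root mean square follows
from \eqref{bound} and $d_{ij} \le \rho$. Only the upper bound in \eqref{bound} remains. Note
that $C_0 \le \phi(0) \le 1$ and $\log n \ge 1$.

We use one geometric observation. If $B$ is a closed ball of radius $R > \eps$ with center in
$\Omega$, then
\begin{equation}\label{count}
\text{$B$ contains either all the nodes or at least $(R-\eps)/(2\eps)$ of them.}
\end{equation}
Indeed, if some node lies outside $B$, the segment of length $R - \eps$ that starts at the center
and points toward that node lies in $\Omega$. It is therefore covered by the $\eps$-balls around
the nodes in $B$, and each of these covers a length of at most $2\eps$.

\subsection{Proof of Theorem~\ref{thm:main}}

Define
\[
L := \Big( \frac{C_0}{40 \eps} \Big)^{\frac1{1+\alpha}},
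\qquad
p := C_0 L^{-\alpha} = 40 \eps L.
\]
By \eqref{density}, for $C_1$ large enough we have $L \ge 4 \log n \ge 4$ and $\eps \le 1/160$.
By \eqref{link}, two distinct nodes within distance $1 - 1/L$ are adjacent with probability at
least $p$.

\bigskip\noindent
{\bf Claim 1.} {\em If $i \ne j$ and $d_{ij} \le 1$, then $\P(\delta_{ij} > 2) \le n^{-3}$.}

\medskip
Let $N$ be the number of nodes other than $i$ and $j$ within distance $1/4$ of $(x_i + x_j)/2$.
Each of them is within $3/4$ of both $x_i$ and $x_j$. They are thus common neighbors of $i$ and
$j$ independently, each with probability at least $q := (C_0 4^{-\alpha})^2$, so that
$\P(\delta_{ij} > 2) \le e^{-qN}$. By \eqref{count}, either $N \ge 1/(8\eps) - 3$, or else
$N = n-2$ and $\rho \le 1/2$, in which case $n \ge n_0$. Either way $qN \ge 3 \log n$ when $C_1$
and $n_0$ are large enough.

\bigskip\noindent
{\bf Claim 2.} {\em If $1 < d_{ij} \le L/2$, then with probability at least $1 - n^{-3}$ there is
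a node $k$ with $\delta_{ik} \le d_{ij} + 2$ and $d_{kj} \le 1$.}

\medskip
We try to make $K$ steps of nominal length $\ell$ in $M$ trials, where
\[
K := \lceil d_{ij} \rceil + 1,
\qquad
\ell := d_{ij}/K,
\qquad
M := \lceil 1/(10\eps) \rceil.
\]
Since $d_{ij} + 1 \le K \le d_{ij} + 2 \le L$ and $(3M+2)\eps \le 3/10 + 5\eps$, we have
\begin{equation}\label{room}
(3M+2) \eps < 1/3 \le \ell \le 1 - 1/L.
\end{equation}
For $(s,t) \in [K] \times [M]$, and also for $(s,t) = (0,0)$, let
\[
z_{s,t} := x_i + (s\ell - 3t\eps)\, \frac{x_j - x_i}{d_{ij}}.
\]
By \eqref{room}, these points lie on the segment $[x_i, x_j]$. Any two are more than $2\eps$
apart: the gap is at least $3\eps$ if they have the same $s$, and at least $\ell - 3M\eps$
otherwise. Choose a node $k_{s,t}$ within $\eps$ of $z_{s,t}$, with $k_{0,0} = i$. These nodes
are distinct.

A walker starts at $k_{0,0}$ and makes one trial at each time $t = 1, \dots, M$. If it has made
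$s - 1 < K$ steps so far, it stands at $k_{s-1,t'}$ for some $t' < t$. The trial succeeds if this
node is adjacent to $k_{s,t}$, and the walker then steps to $k_{s,t}$. Otherwise it stays where it
is. Once it has made $K$ steps it stops, and any remaining trials are declared successful.

The two nodes tested at time $t$ are at distance at most
\begin{equation}\label{step}
\ell - 3(t - t')\eps + 2\eps \le \ell \le 1 - 1/L,
\end{equation}
and no earlier trial involved $k_{s,t}$. Hence, given the past, each trial succeeds with
probability at least $p$. The number $S$ of successes therefore satisfies
$\E[2^{-S}] \le (1 - p/2)^M$. As $K \le L$ and $pM \ge 4L$, Markov's inequality gives
\[
\P(S < K) \le 2^K (1 - p/2)^M \le e^{L - pM/2} \le e^{-L} \le n^{-3}.
\]
If $S \ge K$, the walker reaches some node $k = k_{K,t}$ in $K \le d_{ij} + 2$ steps, and
$d_{kj} \le (3t+1)\eps \le 1$ by \eqref{room}. This proves the claim.

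\bigskip\noindent
{\bf Conclusion.}
Each of the at most $n^2$ ordered pairs is covered by at most one of the two claims. With
probability at least $1 - 1/n$ all of their conclusions hold, and then
\begin{equation}\label{local}
\delta_{ij} \le d_{ij} + 4 \quad \text{whenever } d_{ij} \le L/2.
\end{equation}
Assume \eqref{local} and take any $i \ne j$. Cut $[x_i, x_j]$ into
$J := \lfloor 4 d_{ij}/L \rfloor + 1$ equal pieces, and replace each interior cut point by a node
within $\eps$ of it. Consecutive nodes of the resulting sequence from $i$ to $j$ are at distance
at most $d_{ij}/J + 2\eps \le L/2$. Applying \eqref{local} to each consecutive pair,
\begin{equation}\label{chain}
\delta_{ij} \le J \big( d_{ij}/J + 2\eps + 4 \big) \le d_{ij} + 5J
\le d_{ij} + 20\, d_{ij}/L + 5.
\end{equation}
Since $1/L \le (40/C_0)\, \eps^{1/(1+\alpha)}$, this is \eqref{bound} with $C_2 = 800/C_0$. \qed

\subsection{Proof of Theorem~\ref{thm:log}}

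The proof of Claim 1 used only $1/\eps \ge C_1 \log n$, so that claim still holds. We repeat the
proof of Claim 2 with sets of nodes in place of nodes, using the standard union bound for
expansion in random graphs. This time let
\[
L := \Big( \frac{C_0}{1000 \eps} \Big)^{\frac1{1+\alpha}},
\qquad
p := C_0 L^{-\alpha} = 1000 \eps L,
\qquad
m := \lceil 4/p \rceil,
\qquad
\eta := 5 m \eps.
\]
For $C_1$ large enough, $L \ge 4$. Then $p \le 1$, so $4 \le m \le 5/p$ and
$\eta \le 1/(40L) \le 1/160$.

Fix $i, j$ with $1 < d_{ij} \le L/2$. Define $K$, $\ell$, $M$ and $z_{s,t}$ as in Claim 2, but
with $\eta$ in place of $\eps$. Then \eqref{room} and \eqref{step} hold with $\eta$ in place of
$\eps$, and $M \ge 1/(10\eta) \ge 4L \ge 4K$. The closed $\eta$-balls around the $z_{s,t}$ are
disjoint. None contains both $x_i$ and $x_j$, so by \eqref{count} each contains at least
$(5m-1)/2 \ge 2m$ nodes. Fix a set $V_{s,t}$ of $2m$ nodes in the ball around $z_{s,t}$.

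The walker is now a set $A$ of $m$ nodes, initially a fixed subset of $V_{0,0}$. If it has made
$s - 1 < K$ steps, the trial at time $t$ reads the entries of $W$ between $A$ and $V_{s,t}$. It
succeeds if at least $m$ nodes of $V_{s,t}$ have a neighbor in $A$, and the $m$ such nodes with
the smallest labels then become the new $A$. Trials after the $K$-th step are again declared
successful.

No earlier trial involved $V_{s,t}$, and by \eqref{step} each entry that is read equals $1$ with
probability at least $p$. If the trial fails, some $m$ nodes of $V_{s,t}$ have no edge to $A$.
Given the past, this has probability at most
\[
\binom{2m}{m} (1-p)^{m^2} \le (4 e^{-pm})^m \le e^{-2m}.
\]
If there are fewer than $K$ successes, there are at least $M/2$ failures. Summing over the
possible sets of failure times, and using $mM \ge 1/(50\eps)$, the probability of this is at most
\[
2^M e^{-mM} \le e^{-mM/2} \le e^{-1/(100\eps)} \le n^{-3},
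\]
provided $C_1 \ge 300$. Otherwise, tracing the steps backward gives a path with $K$ edges from a
node of $V_{0,0}$ to a node of some $V_{K,t}$. Its ends are within distance $1$ of $x_i$ and of
$x_j$, respectively.

Together with Claim 1 and a union bound, this shows that with probability at least $1 - 1/n$ we
have $\delta_{ij} \le d_{ij} + 6$ whenever $d_{ij} \le L/2$. The computation \eqref{chain}, with
$6$ in place of $4$, then gives $\delta_{ij} \le d_{ij} + 28\, d_{ij}/L + 7$ for all $i \ne j$.
This is \eqref{bound} with $C_2 = 28000/C_0$. \qed

\small
\begin{thebibliography}{10}

\bibitem{ACPV}
E.~Arias-Castro, A.~Channarond, B.~Pelletier, and N.~Verzelen.
On the estimation of latent distances using graph distances.
\emph{Electronic Journal of Statistics}, 15(1):722--747, 2021.
Numbering follows arXiv:1804.10611.

\bibitem{BSLT}
M.~Bernstein, V.~de~Silva, J.~C. Langford, and J.~B. Tenenbaum.
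Graph approximations to geodesics on embedded manifolds.
Technical report, Stanford University, 2000.

\bibitem{DDHM}
V.~Dani, J.~D\'iaz, T.~P. Hayes, and C.~Moore.
Reconstruction of random geometric graphs: Breaking the $\Omega(r)$ distortion barrier.
arXiv:2107.14323, 2021.

\bibitem{DMPP}
J.~D\'iaz, D.~Mitsche, G.~Perarnau, and X.~P\'erez-Gim\'enez.
On the relation between graph distance and Euclidean distance in random geometric graphs.
arXiv:1404.4757, 2014.

\bibitem{GKBD}
M.~Gjorgjevski, N.~Keriven, S.~Barthelm\'e, and Y.~De~Castro.
Node regression on latent position random graphs via local averaging.
arXiv:2410.21987, 2024.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh.
First-passage percolation, subadditive processes, stochastic networks, and generalized renewal
theory. In \emph{Bernoulli--Bayes--Laplace Anniversary Volume}, pages 61--110. Springer, 1965.

\bibitem{HRH}
P.~D. Hoff, A.~E. Raftery, and M.~S. Handcock.
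Latent space approaches to social network analysis.
\emph{Journal of the American Statistical Association}, 97(460):1090--1098, 2002.

\bibitem{HJM24}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Reconstructing the geometry of random geometric graphs.
arXiv:2402.09591, 2024.

\bibitem{HJM26}
H.~Huang, P.~Jiradilok, and E.~Mossel.
Denoising distances beyond the volumetric barrier.
arXiv:2604.00432, 2026.

\bibitem{PSTW}
S.~Parthasarathy, D.~Sivakoff, M.~Tian, and Y.~Wang.
A quest to unravel the metric structure behind perturbed networks.
In \emph{33rd International Symposium on Computational Geometry}, 2017.

\end{thebibliography}

\end{document}
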